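\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\HF}{\widehat{HF}}
\DeclareMathOperator{\lk}{lk}

\title[Zero-surgery on doubles and pretzel knots]{Zero-surgery characterises all twisted Whitehead doubles and all alternating knots of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that zero is a characterising slope for every knot obtained from an odd pretzel knot $P(p,q,r)$ with $pq>0$ by tying an arbitrary knot in the third band. This covers all twisted Whitehead doubles, including the doubles of torus knots and cables left out by Merz and Santoro. It also covers all multiclasped doubles, all odd three-strand pretzel knots, and all genus one knots that are alternating or have tunnel number one.
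\end{abstract}
\maketitle

\section{Introduction}
Write $S^3_\rho(K)$ for the $\rho$-surgery on a knot $K\subset S^3$. One calls $\rho$ a \emph{characterising slope} for $K$ when no other knot has the same oriented $\rho$-surgery. All slopes have this property for the unknot \cite{KMOS}, and infinitely many do for any given knot \cite{Lac}. The slope zero can fail badly, since infinitely many knots may share their $0$-surgery \cite{Oso}.

Merz and Santoro \cite{MS} recently proved that zero is characterising for the $m$-twisted Whitehead double of a knot $J$, except possibly when $J$ is a $(u,v)$-torus knot or $(u,v)$-cable and $m=uv$. Our first theorem removes this exception.

\begin{thm}\label{thm:wh}
For every knot $J$ and every $m\in\Z$, zero is a characterising slope for the $m$-twisted Whitehead double of $J$, with either clasp.
\end{thm}

Whitehead doubles belong to a much larger family for which the same holds. For odd integers $p,q,r$, take two discs joined by three parallel bands with $p$, $q$ and $r$ half twists. Tie the knot $J$ in the third band without changing the Seifert form. We call the result a \emph{pretzel surface} $\Sigma_J(p,q,r)$, and we denote its boundary by $P_J(p,q,r)$.

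\begin{thm}\label{thm:main}
Let $J$ be any knot and let $p,q,r$ be odd integers with $pq>0$. Then zero is a characterising slope for $P_J(p,q,r)$.
\end{thm}

\begin{remark}\label{rem:conv}
Twists are counted so that the curve through the first two bands has surface framing $(p+q)/2$. Let $A(J,m)$ be the annulus with core $J$ and framing $m$, and let $U$ be the unknot. The \emph{$n$-clasped, $m$-twisted double} $D(J,m,n)$ is the boundary of a plumbing of $A(J,m)$ and $A(U,n)$. For $n>0$ it equals $P_J(1,2n-1,2m-1)$, and the case $n<0$ is obtained by mirroring. Whitehead doubles have $n=\pm1$, and the genus one two-bridge knots are the non-trivial doubles of $U$.
\end{remark}

\begin{corollary}\label{cor}
Zero is a characterising slope for all doubles $D(J,m,n)$, for all pretzel knots $P(p,q,r)$ with $p,q,r$ odd, for all alternating knots of genus one, and for all tunnel number one knots of genus one.
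\end{corollary}

Before \cite{MS}, zero was known to be characterising for the unknot, the trefoils and the figure-eight knot, by work of Gabai \cite{Gab3}. Baldwin and Sivek \cite{BS52,BSzero} added an infinite family containing $5_2$ and the pretzel knots $P(-3,3,2k+1)$. To our knowledge, Corollary~\ref{cor} is new already for $7_4$, $8_3$, $9_5$, $9_{35}$ and $10_3$. We make no claim about $P_J(p,q,r)$ when $pq<0$ and $J$ is non-trivial.

Theorem~\ref{thm:main} rests on a statement about Seifert surfaces, which involves a second family. Let $V$ be a tubular neighbourhood of a possibly trivial knot $J_0$, and let $h\subset\partial V$ be a curve of slope $v/u$ with $u\ge2$. Removing a disc from $\partial V$ leaves an annular neighbourhood of $h$ with one band attached. Adding $n$ full twists to this band gives a \emph{cable surface} $C_n$. Below, $\widehat\Sigma\subset S^3_0(\partial\Sigma)$ is the torus obtained by capping off $\Sigma$.

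\begin{thm}\label{thm:rigid}
Let $\Sigma$ be a pretzel surface with $pq>0$ or a cable surface with $n\ne0$, and let $\Sigma'$ be any genus one Seifert surface. If a diffeomorphism $S^3_0(\partial\Sigma')\to S^3_0(\partial\Sigma)$ takes $\widehat\Sigma'$ to $\widehat\Sigma$, then $\Sigma'$ is isotopic to $\Sigma$.
\end{thm}

Throughout, diffeomorphisms of $3$-manifolds preserve orientation, and $E_k$ is the exterior of a knot $k$.

\subsection*{Overview of the proof.}
As in \cite{BSzero,MS}, we first find the non-separating tori in the $0$-surgery. Up to diffeomorphism there is only one, unless the knot is a double of a cable with $m=uv$. In that case there is a second one, which comes from a cable surface.

The starting point for Theorem~\ref{thm:rigid} is that surgery on a curve in $\Sigma$, along its surface framing, depends only on the pair $(S^3_0(\partial\Sigma),\widehat\Sigma)$. For pretzel surfaces this gives an unknotted curve on $\Sigma'$. We then locate the remaining band by comparing two Dehn fillings along its meridian. This device comes from Gabai \cite{GabBand}; see also \cite{ST,HS,MS}. For cable surfaces we untwist the band of $\Sigma'$, and use Heegaard Floer homology to show that the boundary becomes the unknot.

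\subsection*{Structure of the paper.}
Section~\ref{sec:tori} deals with the non-separating tori. Sections~\ref{sec:pretzel} and~\ref{sec:cable} prove Theorem~\ref{thm:rigid} for pretzel and cable surfaces respectively. The remaining statements are deduced in Section~\ref{sec:main}.

\section{Preliminary lemmas on non-separating tori}\label{sec:tori}
Let $\Sigma$ be an oriented genus one Seifert surface, with boundary $K$ and exterior $M=M_\Sigma$. The manifold $M$ is irreducible. Its boundary consists of two copies $\Sigma_\pm$ of $\Sigma$, glued along a longitude that we also call $K$. We write $M[c]$ for the result of attaching a $2$-handle along a curve $c\subset\partial M$.

Cutting $S^3_0(K)$ along $\widehat\Sigma$ gives $N=N_\Sigma=M[K]$, with boundary tori $T_\pm\supset\Sigma_\pm$. For slopes $s,s'$ on $\widehat\Sigma$, let $N(s,s')$ be obtained by filling $T_+$ along $s$ and $T_-$ along $s'$. A bullet indicates an unfilled torus.

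Each slope $s$ is represented by a curve $k_s\subset\Sigma$, unique up to isotopy, with surface framing $f(s)$ and push-offs $s^\pm\subset\Sigma_\pm$. View $\Sigma$ as an annulus around $k_s$ with one band, and let $\eta_s\subset\partial M$ be the meridian of this band. Then $M[\eta_s]=E_{k_s}$.

There is a reflection $\iota$ of $\partial M$ that preserves $K$ and has fixed set $s^+\cup s^-\cup\eta_s$. Removing annular neighbourhoods of these three curves from $\partial M$ leaves two pairs of pants. Let $W_s$ be obtained from $M$ by gluing them via $\iota$, and let $F\subset W_s$ be their common image.

\begin{lem}\label{lem:fill}
With this notation, the following hold.
\begin{enumerate}
\item We have $N(s,\bullet)=M[s^+]$, $N(\bullet,s)=M[s^-]$ and $N(s,s)=S^3_{f(s)}(k_s)$. If $a$ is a slope at distance one from $s$, the cores of the filling tori in $N(s,s)$ are isotopic to $a^+$ and $a^-$.
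\item The manifold $W_s$ is the exterior of $\eta_s$ in $N$. Filling its third boundary torus $T_\eta$ along $\partial F$ gives $E_{k_s}$ with the two annuli between $s^+$ and $s^-$ glued together.
\item If $f(s)\neq0$, then $F$ is incompressible and $W_s$ is irreducible and boundary-irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The curve $K$ bounds a disc in $\partial M[s^\pm]$, which gives the first two equalities. Thus $N(s,s)$ is the union of $M$ and a handlebody in which $s^+$ and $s^-$ bound discs. The curve $\eta_s$ also bounds a disc there, so $N(s,s)$ is $M[\eta_s]$ filled along $s^+$. The curves $a^\pm$ are longitudes of the filling tori.

(2) Folding all of $\partial M$ by $\iota$ amounts to attaching the handlebody $F\times I$. In it, $K$ bounds a disc that splits it into two solid tori with cores $s^\pm$. Drilling out these cores leaves $M[K]=N$, and drilling out $\eta_s$ as well leaves $W_s$. Filling $T_\eta$ along $\partial F$ caps $F$ off to an annulus with complement $M[\eta_s]$.

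(3) The curves $s^\pm$ link $k_s$ non-trivially and $\eta_s$ links $k_a$ once, so none of them is null-homologous in $M$. Every essential curve in $F$ is parallel to one of them, so $F$ is incompressible. Hence $W_s$ is irreducible. As its boundary consists of three tori, it is also boundary-irreducible.
\end{proof}

If $K$ is non-trivial, then $S^3_0(K)$ is irreducible \cite[Corollary~8.3]{Gab3}, so its non-separating tori are incompressible. When there are JSJ tori, any incompressible torus can be isotoped off them. It is then boundary-parallel in its piece, or vertical in a Seifert piece \cite{JS,Joh}.

Call a pair $(J,m)$ \emph{cabled} if $J$ is a non-trivial $(u,v)$-torus knot or a $(u,v)$-cable, with $u\ge2$, and $m=uv$.

\begin{lem}\label{lem:doubles}
Let $K=D(J,m,n)$ be non-trivial. Up to diffeomorphism, $S^3_0(K)$ contains exactly one non-separating torus if $(J,m)$ is not cabled, and at most two if it is.
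\end{lem}
\begin{proof}
The boundary of a plumbing of two copies of $A(U,0)$ forms the Borromean rings with the meridians of its two bands. The $0$-surgery on this link is $T^3=(\mathbb R/\Z)^3$, and the dual knots are coordinate circles. So $Y=S^3_0(K)$ is obtained from $T^3$ by drilling out
\[
\gamma_1=\{x_2=0,\ x_3=0\},\qquad \gamma_2=\{x_1=0,\ x_3=1/2\}
\]
and gluing in $E_J$ and $E_U$. Meridians go to meridians, and the flat longitudes go to the slopes $m$ and $n$.

The tori $R_\pm=\{x_3=\pm1/4\}$ cut $Y$ into $X_1\supset E_J$ and $X_2\supset E_U$. Outside the knot exterior, $X_i$ is a circle bundle over a pair of pants, with fibres parallel to $\gamma_i$. The map $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ is isotopic to the identity on $\partial E_J$ and is the elliptic involution on $\partial E_U$. It therefore extends to a diffeomorphism $\sigma$ of $Y$ that exchanges $R_+$ and $R_-$ and is the identity on $E_J$ away from a collar.

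The piece $X_2$ is Seifert fibred over an annulus with one cone point of order $|n|$. If $|n|=1$ it is a product, across which the slope $\gamma_1$ is carried to $\gamma_1\pm\gamma_2$. The analogous description applies to $X_1$ when $J=U$, in which case $m\ne0$. If both pieces are products, $Y$ is a torus bundle with $b_1=1$, and the fibre is its only non-separating torus. Otherwise the adjacent fibres do not match, so $R_\pm$ are JSJ tori, possibly parallel.

Tori in $E_J$ separate $Y$. So any other non-separating torus is vertical and non-peripheral in the Seifert piece of $X_1$ adjacent to $R_\pm$. Such a torus exists only if $J$ is non-trivial and the fibration extends over the outermost JSJ piece of $E_J$. When that piece is Seifert fibred, its fibre is the meridian or a cabling slope \cite{Bud}. Hence $(J,m)$ is cabled.

In that case the base is an annulus with two distinguished points: a cone point of order $u$, and either a second cone point or a hole. The torus lies over a curve with one boundary circle of the annulus and one distinguished point on each side. There are two such partitions, and $\sigma$ exchanges them. Two curves giving the same partition differ by a diffeomorphism of the four-holed sphere fixing its boundary, and this lifts to $Y$.
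\end{proof}

For $\Sigma_J(p,q,r)$, let $b$ be the slope of the curve through the first two bands. Let $a$ be the slope of the curve through the first and third bands, oriented like $b$ along the first. Then $k_b$ is trivial, $k_a$ has the knot type of $J$, and
\begin{equation}\label{eq:form}
f(b)=\tfrac{p+q}2,\qquad f(a)=\tfrac{p+r}2,\qquad \{\lk(a^+,k_b),\lk(a^-,k_b)\}=\{\tfrac{p+1}2,\tfrac{p-1}2\}.
\end{equation}

\begin{lem}\label{lem:knotted}
Let $\Sigma=\Sigma_J(p,q,r)$ with $p,q\ge3$ and $J$ non-trivial. Every non-separating torus in $S^3_0(\partial\Sigma)$ is isotopic to $\widehat\Sigma$.
\end{lem}
\begin{proof}
Let $M$ and $W=W_b$ be the manifolds associated with $\Sigma_U(p,q,r)$. Tying $J$ in the third band replaces a neighbourhood of $\eta_b$ by $E_J$, so $N_\Sigma=W\cup E_J$. It suffices to show that $W$ is atoroidal and not Seifert fibred, for then it is a JSJ piece.

Write $p=2i+1$ and $q=2j+1$. The manifold $M$ is a handlebody, and $\pi_1(M)$ is freely generated by meridians $x,y$ of the first two bands. The curves $b^\pm$ and $\eta_b$ represent $x^{i+1}y^{-j}$, $x^iy^{-j-1}$ and $xy$. Since $i,j\geq1$, none of these is a proper power, and no two are homologous up to sign.

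Let $R\subset W$ be an incompressible torus meeting $F$ minimally. It does not lie in $M$, so $F$ cuts it into incompressible annuli. Both ends of such an annulus are parallel to the same curve $c\in\{b^+,b^-,\eta_b\}$, and so cobound an annulus $B\subset\partial M$. The two annuli bound a solid torus in $M$, and they are parallel because $c$ is not a proper power. By minimality, $B$ contains $c$. This holds for all the annuli, so $R$ is boundary-parallel.

If $W$ were Seifert fibred, $F$ would be horizontal and $M$ would be $F\times I$. But $b^\pm$ generate a subgroup of index $i+j+1>1$ in $H_1(M)$.
\end{proof}

The next lemma also follows from Sekino's computation of the JSJ decomposition \cite{Sek}. We give a direct proof.

\begin{lem}\label{lem:pretzel}
Let $\Sigma=\Sigma_U(p,q,r)$ with $p,q,|r|\ge3$. Every non-separating torus in $S^3_0(\partial\Sigma)$ is isotopic to $\widehat\Sigma$.
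\end{lem}
\begin{proof}
Suppose there is another one, meeting $\widehat\Sigma$ minimally. We first find a torus $R\subset N$ that separates $T_+$ from $T_-$ and is parallel to neither.

This is clear if the intersection is empty. Otherwise the torus is cut into essential annuli with a common boundary slope $s$. No annulus joins $T_+$ to $T_-$, because $s^+-s^-$ is primitive in $H_1(N)$ and so $s^+\neq\pm s^-$. Hence there are disjoint essential annuli $A_\pm$ with $\partial A_\pm\subset T_\pm$. One boundary torus $R$ of a regular neighbourhood of $T_+\cup A_+$ separates $T_+\cup A_+$ from $T_-\cup A_-$. Neither side is a product, since $A_\pm$ are essential.

Write $N=N_+\cup_RN_-$ with $T_\pm\subset N_\pm$. Let $\mathcal S$ consist of the three slopes that run through two of the bands. They are at mutual distance one.

The link $k_b\cup a^\pm$ is a $(2,2\ell)$-torus link with $\ell$ as in \eqref{eq:form}. Its exterior is Seifert fibred over an annulus with a cone point of order $|\ell|$, and the fibre has slope $\ell$ on $k_b$. By Lemma~\ref{lem:fill}(1), $N(b,\bullet)$ and $N(\bullet,b)$ are therefore Seifert fibred over a disc, with cone orders
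\begin{equation}\label{eq:orders}
\bigl\{\tfrac{|p+1|}2,\tfrac{|q-1|}2\bigr\}\quad\text{and}\quad\bigl\{\tfrac{|p-1|}2,\tfrac{|q+1|}2\bigr\}
\end{equation}
in some order. The same holds for the other two pairs of bands. No order is zero, so these six manifolds are irreducible and atoroidal. Thus $R$ compresses in each of them, and $N_\pm(s)$ is a solid torus for all $s\in\mathcal S$. Consequently $\pi_1(N(s,s'))$ is cyclic for all $s,s'\in\mathcal S$.

If both cone orders exceed one, a filling with cyclic fundamental group has distance one from the fibre. By parity, three slopes at mutual distance one cannot all have this property. So all six manifolds are solid tori, and \eqref{eq:orders} forces first $p=q=3$ and then $r=3$.

The Seifert matrix now has determinant $7$, so $H_1(T_+)$ has index $7$ in $H_1(N)$. The manifold $N_+$ is the exterior of a knot in the solid torus $N_+(b)$, and $N_-$ is the exterior of a knot in the solid torus $N(b,\bullet)$. Their winding numbers have product $7$, so one of them is $1$. Varying the slope in $\mathcal S$ shows that both knots have non-trivial solid torus surgeries, so both are braids \cite[Theorem~1.1]{GabST}. Hence $N_+$ or $N_-$ is a product, a contradiction.
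\end{proof}

\section{Rigidity of pretzel surfaces}\label{sec:pretzel}
The aim of this section is the first half of Theorem~\ref{thm:rigid}.

\begin{defn}
A \emph{partner} of $\Sigma$ is a genus one Seifert surface $\Sigma'$ with a diffeomorphism $S^3_0(\partial\Sigma')\to S^3_0(\partial\Sigma)$ taking $\widehat\Sigma'$ to $\widehat\Sigma$. We use it to orient $\Sigma'$, to identify slopes, and to identify $N_{\Sigma'}$ with $N_\Sigma$. Objects associated with $\Sigma'$ carry a prime.
\end{defn}

A curve in $M_\Sigma$ bounds a surface disjoint from $K$, so linking numbers of such curves can be computed in $S^3_0(K)$. In particular, partners have the same Seifert form. Lemma~\ref{lem:fill}(1) gives
\begin{equation}\label{eq:surg}
S^3_{f(s)}(k'_s)\cong S^3_{f(s)}(k_s)\quad\text{for every slope }s.
\end{equation}

\begin{thm}[{\cite[Corollary~2.4]{Gab2}}]\label{thm:gabai}
Let $Q$ be a Haken manifold whose boundary is a union of tori. Let $S\subset Q$ be a Thurston norm minimising surface disjoint from a boundary torus $T$. Then $S$ is norm minimising in all but at most one Dehn filling of $Q$ along $T$.
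\end{thm}

Capping off oppositely oriented boundary curves with annuli does not increase the norm. We therefore take norm minimising surfaces to have coherently oriented boundary on each torus. In particular, they miss every torus on which the dual cohomology class vanishes.

\begin{lem}\label{lem:recognise}
Suppose that $k_s\subset\Sigma$ is trivial and $f(s)=n>0$. Then $\Sigma$ is a pretzel surface with $p,q>0$ and $s=b$ if and only if some meridian disc of $E_{k_s}$ misses the band and meets each of $s^\pm$ in exactly $n$ points.
\end{lem}
\begin{proof}
Place the annulus $A(U,n)$ along a round circle, with its $2n$ half twists evenly spread. A pretzel surface with $p,q>0$ is obtained by attaching a band along a chord that splits these into $p$ and $q$ half twists, and then twisting and locally knotting the band. A parallel copy of the flat disc is as required.

Conversely, cut $E_{k_s}$ along the given disc. This gives a ball whose lateral boundary is divided by $s^\pm$ into $2n$ strips, exactly as in the model. The strips lie alternately along the two boundary components of $A(U,n)$. The core of the band is thus an arc in the ball joining two strips an odd number of steps apart. Any such arc is a chord with a local knot.
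\end{proof}

\begin{lem}\label{lem:partner}
Every partner $\Sigma'$ of $\Sigma=\Sigma_J(p,q,r)$, with $p,q>0$, is of the form $\Sigma_{J'}(p',q',r')$ with $p',q'>0$ and with the same slope $b$.
\end{lem}
\begin{proof}
Put $n=f(b)$. By \eqref{eq:surg} and \cite{KMOS}, the knot $k'_b$ is trivial. Let $z\in H^1(N)$ be linking number with the curve of slope $b$. It has value $n$ on $b^\pm$ and vanishes on $\eta'_b$. Hence its restriction to $W'=W'_b$ vanishes on $T_\eta$, and extends over every filling of that torus. We bound its Thurston norm in two fillings.

The first is $N$. Here we use $\Sigma$: the disc of Lemma~\ref{lem:recognise} meets each pair of pants in $\partial M_\Sigma$ in $n$ parallel arcs. Gluing these arcs in pairs gives a connected surface in $N$, dual to $z$, of Euler characteristic $1-n$.

The second is the filling along $\partial F'$. By Lemma~\ref{lem:fill}(2) it is Seifert fibred over an annulus with a cone point of order $n$, and $b^+$ is a regular fibre. So $z$ is dual to a horizontal surface of Euler characteristic $n(1/n-1)=1-n$.

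By Theorem~\ref{thm:gabai}, a norm minimising surface $S\subset W'$ dual to $z$ has $\chi(S)\ge1-n$. It misses $T_\eta$, and we may assume that it meets each of the other two components of $\partial F'$ in $n$ points of the same sign. After an isotopy, $S\cap F'$ consists of $n$ arcs and some circles essential in $F'$.

Cutting $S$ along $F'$ gives a surface in $M_{\Sigma'}$ of Euler characteristic $\chi(S)+n\ge1$, so one component is a disc $D$. Since $F'$ and $\partial W'$ are incompressible, $\partial D$ crosses $b^+\cup b^-$. It crosses each of these curves coherently, and it misses $\eta_b'$. Thus $D$ is a meridian disc of $E_{k'_b}$ that misses the band and meets each of $b^\pm$ exactly $n$ times. Now apply Lemma~\ref{lem:recognise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for pretzel surfaces]
After mirroring, $p,q>0$, and Lemma~\ref{lem:partner} applies. Orient $b$ and put $n=f(b)$. Exchanging the first two bands replaces $a$ by $b-a$, so we may number the bands of both surfaces so that $a\cdot b=a'\cdot b=1$. Then $a'=a+jb$ for some $j$, and \eqref{eq:form} gives $p'=p+2nj$. Since $0<p,p'<2n$, we get $a'=a$ and $(p',q',r')=(p,q,r)$.

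Orient $J$ and $J'$ as $k_a$ and $k'_a$. After untying them, the two surfaces become isotopic. We may assume that the isotopy respects the orientations of $a$ and $b$, because $\Sigma_U(p,q,r)$ has a rotational symmetry that reverses both. So in $S^3_n(U)$ the two push-offs $a^-$ are $\kappa\#J$ and $\kappa\#J'$, for the same oriented knot $\kappa$.

By Lemma~\ref{lem:fill}(1), both are the core of the second filling torus in $N(b,b)$, so they are equivalent as oriented knots. Their preimages in the universal cover $S^3$ are obtained from the preimage of $\kappa$ by summing $n$ copies of $J$ and of $J'$ respectively. Uniqueness of prime factorisation for oriented links \cite{Has} gives $J'=J$.
\end{proof}

\section{Rigidity of cable surfaces}\label{sec:cable}
We turn to the second half of Theorem~\ref{thm:rigid}. Fix a cable surface $C_n$ with $n\ne0$, and write $E=E_{J_0}$. Slopes on $\partial V=\partial E$ are written as for surgery on $J_0$, so the meridian $\mu$ is $\infty$ and $h=v/u$. After mirroring we may assume $v<0$. Taking $V$ on the positive side, we have $N_{C_0}=V\#E$.

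Let $\Sigma'$ be a partner of $C_n$. Let $\Sigma'_0$ be obtained from $\Sigma'$ by adding $-n$ full twists to the band with meridian $\eta'_h$, and put $Q=N_{\Sigma'_0}$. Our goal is to show that $\partial\Sigma'_0$ is trivial.

We use the twisting to identify slopes. Then $\Sigma'_0$ and $C_0$ have the same Seifert form. In particular, the fillings of $Q$ and of $V\#E$ have the same first homology, and $\mu^+$ bounds a surface $G\subset Q$.

Twisting changes neither the exterior of the surface nor the curves $h^\pm$. Lemma~\ref{lem:fill}(1) therefore gives $Q(h,\bullet)=N_{\Sigma'}(h,\bullet)\cong N_{C_n}(h,\bullet)=N_{C_0}(h,\bullet)$, and similarly on the other side. That is,
\begin{equation}\label{eq:known}
Q(h,\bullet)\cong V(h)\#E,\qquad Q(\bullet,h)\cong V\#E(h).
\end{equation}
These diffeomorphisms respect slopes: the first equality in the chain re-marks the boundary by a power of the Dehn twist along $h$, and the last one undoes this. Both come from the given diffeomorphism $N_{\Sigma'}\to N_{C_n}$, so they induce the same identification of $Q(h,h)$.

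\subsection*{Facts from Heegaard Floer homology}
Let $\Lambda$ be the Novikov field over $\mathbb F_2$. For a closed manifold $Z$ containing a closed curve $\omega$, write $\HH(Z)$ for the twisted group $\HF(Z;\Lambda_\omega)$ of \cite{AP}. For rational homology spheres this is $\HF(Z)\otimes\Lambda$. On a cobordism between two of them, twisting only multiplies each $\mathrm{Spin}^c$ component of the map by a unit.

In surgeries on a knot in $S^3$ we take $\omega$ to be a meridian, and in fillings of $V$ we do not twist. In fillings of $Q$ we take $\omega\subset M_{\Sigma'}$ to correspond to a meridian of $J_0$ in $E$, and we keep the basepoint fixed in $M_{\Sigma'}$. We need three facts.

\smallskip
(H1) Two slopes at distance one on a boundary torus determine a $2$-handle cobordism between the two fillings, and hence a map on $\HH$. Three slopes at mutual distance one give an exact triangle of such maps \cite[Theorem~3.1]{AP}. Its cyclic order is determined by the boundary orientation, and is the increasing one for a knot exterior. Cobordism maps obey the composition law and are compatible with the K\"unneth isomorphism \cite{OS4,AP}.

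\smallskip
(H2) Let $k$ be a null-homologous knot in a rational homology sphere $Z$, and let $d$ be large. Consider the $2$-handle cobordism $Z_d(k)\to Z$. Summing over the $\mathrm{Spin}^c$ structures whose $c_1$ has value $2i-d$ on a capped Seifert surface gives a map $\hat v_i\colon\widehat A_i\to\HF(Z)$, independent of $d$. We have $\widehat A_i\cong\widehat A_{-i}$, and $\HF(Z_d(k))=\bigoplus_{|i|<d/2}\widehat A_i$ for odd $d$ \cite{OSknot}. If $\hat v_i$ is an isomorphism for all $i\ge0$, then $k$ bounds a disc; see the proof of \cite[Theorem~1.1]{HL}.

\smallskip
(H3) For $k\subset S^3$ with mirror $\bar k$, put $\nu(k)=\min\{i:\hat v_i\ne0\}$ and
\[
\hat\nu(k)=\max(2\nu(k)-1,0)-\max(2\nu(\bar k)-1,0).
\]
At most one of the two terms is non-zero \cite{Hom}. There is an integer $\hat r(k)$ such that, for all coprime $x,y$ with $y\geq1$,
\[
\dim\HH(S^3_{x/y}(k))=|x-y\hat\nu(k)|+y\,\hat r(k).
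\]
For $x\neq0$ this is \cite[Proposition~9.6]{OSrat}, in the form given in \cite[Section~10]{BSconc}. For $x=0$ we may assume $\hat\nu(k)\geq0$, and large surgeries give $\hat r=\hat\nu+\sum_i(\dim\widehat A_i-1)$. The group $\HH(S^3_0(k))$ is the sum of the homologies of the cones of $\hat v_i+t\hat h_i$, where $\hat h_i$ is conjugate to $\hat v_{-i}$ \cite[Section~2]{HL}. This map vanishes exactly for the $\hat\nu$ values of $i$ with $|i|<\nu(k)$, so the dimension is $\hat r+\hat\nu$.

\subsection*{Untwisting the band}
The next lemma adapts an argument of Ozsv\'ath and Szab\'o \cite{OStau}.

\begin{lem}\label{lem:nu}
Let $X$ be a cobordism from $S^3$ to $S^3$ with $H_1(X)=0$, and suppose that $H_2(X)$ has a basis $e_1,\dots,e_l$ with $e_i\cdot e_j=-\delta_{ij}$. If $X$ contains an annulus from $k_0$ to $k_1$ with intersection number $\pm1$ with every $e_j$, then $\hat\nu(k_1)\le\hat\nu(k_0)$.
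\end{lem}
\begin{proof}
Let $B_0\colon S^3_d(k_0)\to S^3$ be the cobordism in (H2), and let $g_0$ be the class of the capped Seifert surface. The core of the $2$-handle and the annulus form a disc in $B_0\cup X$ bounded by $k_1$. After changing the signs of the $e_j$, capping this disc gives the class $g_1=g_0+\sum e_j$, of square $-d-l$. So $B_0\cup X$ factors through the cobordism $B_1\colon S^3_{d+l}(k_1)\to S^3$.

Give $X$ the $\mathrm{Spin}^c$ structure whose $c_1$ is $-1$ on every $e_j$. Its map has degree zero and is an isomorphism on $HF^\infty$ \cite[proof of Theorem~9.6]{OSabs}, so it is an isomorphism on $\HF(S^3)$. If $\hat v_i\ne0$ for $k_0$, we get a non-zero map for $B_0\cup X$ in a $\mathrm{Spin}^c$ structure with $\langle c_1,g_1\rangle=2i-d-l$. By the composition law, $\hat v_i\ne0$ for $k_1$. Hence $\nu(k_1)\le\nu(k_0)$.

Read backwards, $X$ is a cobordism of the same kind from $\bar k_1$ to $\bar k_0$. So $\nu(\bar k_0)\le\nu(\bar k_1)$ as well.
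\end{proof}

Let $v_1/u_1<h<v_2/u_2$ be the Farey parents of $h$, so that $u=u_1+u_2$ and $v=v_1+v_2$. Both $u_i$ are positive because $u\geq2$. From now on $s=v_1/u_1$. Note that $s<0$.

\begin{lem}\label{lem:upper}
We have $\dim\HH(Q(s,s))\le\dim\HH(V(s)\#E(s))$.
\end{lem}
\begin{proof}
Let $k\subset C_n$ and $k'\subset\Sigma'$ be the curves of slope $s$, and let $f$ be their framing. Since $s$ is at distance one from $h$, they cross the band once. Untwisting thus preserves their knot types and changes the framing to $f-n$. By Lemma~\ref{lem:fill}(1),
\[
Q(s,s)=S^3_{f-n}(k'),\qquad V(s)\#E(s)=S^3_{f-n}(k).
\]
By \eqref{eq:surg} and (H3), it suffices to show that $\delta(\hat\nu(k'))\le\delta(\hat\nu(k))$, where $\delta(x)=|f-n-x|-|f-x|$.

We build a cobordism $X$ by exchanging one knot trace for another, as in \cite{MP}. Start with $S^3\times I$ and attach a $0$-framed $2$-handle along $\partial\Sigma'$. Identify the new boundary with $S^3_0(\partial C_n)$. Next attach $2$-handles along $|n|$ parallel meridians of the band of $C_n$, each with framing $n/|n|$. Blowing these down untwists the band, so the boundary becomes $S^3_0(\partial C_0)=S^1\times S^2$. Finally, attach a $3$-handle along the sphere obtained by capping off the disc $\partial V\setminus C_0$.

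All handles miss the curve of slope $s$, which sweeps out an annulus from $(S^3,k')$ to $(S^3,k)$. There are no $1$-handles, so $H_1(X)=0$. Linking numbers can be computed in the common $0$-surgery. Hence the linking matrix of the $2$-handles is $(0)\oplus\frac n{|n|}I_{|n|}$, and the last $|n|$ attaching circles link $k'$ once. The $3$-handle kills the class $[\widehat\Sigma']$ of the first $2$-handle.

If $n<0$, Lemma~\ref{lem:nu} applies to $X$ and gives $\hat\nu(k)\le\hat\nu(k')$; in this case $\delta$ is non-increasing. If $n>0$, it applies to $-X$, seen as a cobordism from $k$ to $k'$, and gives $\hat\nu(k')\le\hat\nu(k)$; in this case $\delta$ is non-decreasing.
\end{proof}

\begin{lem}\label{lem:disc}
The curve $\mu^+$ bounds a disc in $Q(\bullet,s)$.
\end{lem}
\begin{proof}
No integer lies strictly between the two Farey parents. So (H3) gives
\[
\dim\HH(E(h))=\dim\HH(E(s))+\dim\HH(E(v_2/u_2)),
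\]
and by (H1) the map $\alpha\colon\HH(E(s))\to\HH(E(h))$ is injective. Choose a left inverse $\pi$ of $\alpha$.

The fillings of $V$ along $v_2/u_2$, $h$ and $s$ are lens spaces, whose groups have dimensions $u_2$, $u$ and $u_1$. Since $\partial V=-\partial E$, their triangle runs in this order. So the map $\beta\colon\HH(V(h))\to\HH(V(s))$ is surjective.

For every slope $\rho$, use \eqref{eq:known} to define the composite
\[
\Phi_\rho\colon\HH(Q(\rho,s))\longrightarrow\HH(Q(\rho,h))=\HH(V(\rho))\otimes\HH(E(h))\xrightarrow{\,1\otimes\pi\,}\HH(V(\rho))\otimes\HH(E(s)),
\]
where the first arrow is the $2$-handle map. The handles that change the two filling slopes are attached along disjoint knots. By the composition law, the $\Phi_\rho$ therefore intertwine the $2$-handle maps that change $\rho$.

Under \eqref{eq:known} we have $\Phi_h=1\otimes\pi\alpha$, which is an isomorphism. The surjection $(\beta\otimes1)\circ\Phi_h$ factors through $\Phi_s$, so $\Phi_s$ is surjective. By Lemma~\ref{lem:upper} it is an isomorphism. If $\Phi_\rho$ is an isomorphism at two vertices of a Farey triangle, then it is one at the third, by (H1) and the five lemma. Hence every $\Phi_\rho$ is an isomorphism.

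The manifold $Z=Q(0,s)$ has the homology of $E(s)$, so it is a rational homology sphere. Let $\kappa\subset Z$ be the core of the first filling torus. It is null-homologous, with Seifert surface $G$. Its $d$-surgery is $Q(\rho,s)$ with $\rho=\pm1/d$, so
\begin{equation}\label{eq:count}
\dim\HF(Z_d(\kappa))=d\cdot\dim\HF(Z).
\end{equation}

The composition law also holds when the value of $c_1$ on the capped surface $\widehat G$ is prescribed. So the isomorphisms $\Phi_\rho$ and $\Phi_0$ identify the map $\hat v_i$ of $\kappa$ with that of the unknot in $V(0)=S^3$, tensored with the identity of $\HH(E(s))$. In particular $\hat v_i$ is surjective for $i\ge0$. By symmetry, $\dim\widehat A_i\ge\dim\HF(Z)$ for all $i$, and \eqref{eq:count} forces equality. Thus $\hat v_i$ is an isomorphism for all $i\ge0$, and $\kappa$ bounds a disc by (H2).
\end{proof}

\begin{prop}\label{prop:unknot}
The knot $\partial\Sigma_0'$ is trivial.
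\end{prop}
\begin{proof}
Otherwise its $0$-surgery is irreducible \cite{Gab3}, so $Q$ is irreducible and boundary-irreducible. Let $S$ be a norm minimising surface in the class of $G$. It misses $T_-$ and has no disc components.

The relative second homology groups of $Q(\bullet,h)$ and $Q(\bullet,s)$ are infinite cyclic. By \eqref{eq:known} and Lemma~\ref{lem:disc}, the class of $S$ is represented by a disc in both. By Theorem~\ref{thm:gabai}, $S$ has norm zero, so it consists of annuli and tori. Then $[\partial S]$ is divisible by two in $H_1(T_+)$, whereas $[\partial S]=\mu^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for cable surfaces]
By Proposition~\ref{prop:unknot}, the surface $\Sigma_0'$ is compressible. Compressing it and pushing off gives a disc that completes $\Sigma'_0$ to an embedded torus; compare \cite[Section~3]{MS}. Let $Q_\pm\subset S^3$ be the two sides of this torus, so that $Q=Q_+\#Q_-$.

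By \eqref{eq:known} and uniqueness of prime decompositions, there are diffeomorphisms $Q_+\cong V$ and $Q_-\cong E$ that agree on the boundary with our identification of slopes. They glue to a diffeomorphism of $S^3$ which, after an isotopy, takes $\Sigma'_0$ to $C_0$ and preserves the curve of slope $h$. Putting back the $n$ twists shows that $\Sigma'$ is isotopic to $C_n$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=P_J(p,q,r)$, and suppose that $S^3_0(K')\cong S^3_0(K)$. After mirroring, $p,q>0$. The $0$-surgery determines the genus \cite[Corollary~8.3]{Gab3}, so we may assume that $K$ is non-trivial and that $K'$ bounds a genus one surface $\Sigma'$. The torus $\widehat\Sigma'$ is non-separating. By Theorem~\ref{thm:rigid}, it suffices to show that $\Sigma'$ is a partner of a pretzel or cable surface as in that theorem with boundary $K$.

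Suppose that $p,q\ge3$, and that $J$ is non-trivial or $|r|\geq3$. Then this follows from Lemma~\ref{lem:knotted} or Lemma~\ref{lem:pretzel}.

In all other cases some unknotted band has a single half twist, so the surface is a plumbing of two annuli, one of them unknotted. Thus $K$ is a double $D(J,m,n)$, and it bounds the pretzel surface $\Sigma$ of Remark~\ref{rem:conv}. If $(J,m)$ is not cabled, Lemma~\ref{lem:doubles} shows that $\Sigma'$ is a partner of $\Sigma$.

Suppose finally that $(J,m)$ is cabled, so that $J$ is a curve $h\subset\partial V$ with surface framing $m=uv$. The disc $\partial V\setminus C_0$ is a copy of $A(J,m)$ cut across by the band. Twisting the band clasps the two ends of this disc $n$ times, so $\partial C_n=K$.

The exteriors of $\Sigma$ and $C_n$ are obtained by attaching a $1$-handle to $E_J$ and to $E_{J_0}$ respectively. Since $g(J)>g(J_0)$, these are not diffeomorphic, and the two surfaces are not isotopic. By Theorem~\ref{thm:rigid}, no diffeomorphism of $S^3_0(K)$ takes $\widehat C_n$ to $\widehat\Sigma$. These tori therefore represent both classes allowed by Lemma~\ref{lem:doubles}, and $\Sigma'$ is a partner of $\Sigma$ or of $C_n$.
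\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wh} and Corollary~\ref{cor}]
Doubles with $n\neq0$ are covered by Remark~\ref{rem:conv}, and those with $n=0$ are trivial. Two parameters of an odd pretzel knot $P(p,q,r)$ have the same sign, and permuting the parameters does not change the knot. An alternating knot of genus one is a two-bridge knot or an odd three-strand pretzel knot \cite{Sto}. A tunnel number one knot of genus one is a two-bridge knot or a satellite \cite{Sch}. In the second case its pattern is the two-bridge link $S(8n,4n+1)$ for some $n$ \cite{GT}. This is a multiclasped Whitehead link, so the knot is a double.
\end{proof}

\end{document}
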